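\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ReLU}{ReLU}

\title[An elementary proof of the ReLU injectivity threshold]
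{An elementary proof of the injectivity threshold of a Gaussian ReLU layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A ReLU layer with independent Gaussian weights becomes injective at a sharp
ratio of outputs to inputs. Xie identified this ratio through the Parisi
formula for the spherical perceptron. We give a short, self-contained proof
of the threshold theorem and of the Parisi formula behind it. Both bounds on
the pressure follow from one estimate in fixed dimension: when the amplitudes
of an auxiliary Gaussian field maximize a penalized pressure, each row
contributes the value given by the Parisi recursion. The estimate rests on
the second derivative test and the positivity of Fisher information. No
probability cascades, Ghirlanda--Guerra identities, ultrametricity or
synchronization are used. A small translation of the rows gives the passage
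to zero temperature.
\end{abstract}
\maketitle

\section{Introduction}

The input of a neural layer can be recovered from its output only if the
layer is injective. A ReLU layer discards its negative preactivations, so it
needs more outputs than a linear one. For Gaussian weights, Xie~\cite{Xie}
determined how many more. The purpose of this paper is to reach the same
answer by elementary means.

Let $W\in\R^{m\times n}$ have independent standard normal entries and rows
$w_1,\ldots,w_m$. Put
\[
 f_W(x)=\ReLU(Wx/\sqrt n),\qquad
 p_{m,n}=\Prob\{f_W\text{ is injective on }\R^n\},
\]
where $\ReLU$ takes the positive part of each coordinate. A unit vector $u$
activates
\[
 H_W(u)=\sum_{\ell=1}^m\ind\{w_\ell\cdot u>0\}
\]
neurons. With probability one, $f_W$ is injective exactly when $H_W\geq n$
on the whole unit sphere $S^{n-1}$ (Lemma~\ref{geo:criterion}). The task is
therefore to compute the minimum of $H_W$ to leading order.

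\subsection{Main results}
With $\mu_n$ the uniform probability measure on $S^{n-1}$, the pressure at
inverse temperature $\beta>0$ is
\[
 \Phi_{n,m}(\beta)=\frac1n\E\log\int e^{-\beta H_W(u)}\,\mu_n(\dd u).
\]
Its limit is the variational function $P_*(\alpha,\beta)$ recalled in
Section~\ref{sec:variational}. The following is \cite[Theorem 1.1]{Xie}.

\begin{theorem}[Injectivity threshold]\label{main:threshold}
For each $\alpha\in[0,\infty)$ the limit
\[
 e(\alpha)=\lim_{\beta\to\infty}\frac{-P_*(\alpha,\beta)}\beta
\]
exists. Along any deterministic sequence $m_n/n\to\alpha$,
\[
 \frac1n\min_{u\in S^{n-1}}H_W(u)\longrightarrow e(\alpha)
 \quad\text{in probability and in }L^1.
\]
The equation $e(\alpha_\star)=1$ has exactly one solution
$\alpha_\star\in(0,\infty)$. Moreover, $p_{m_n,n}\to0$ if
$\alpha<\alpha_\star$, and $p_{m_n,n}\to1$ if $\alpha>\alpha_\star$.
\end{theorem}

Most of the work lies in the pressure formula. We prove it for every bounded
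Borel \emph{potential} $U:\R\to\R$. Set
\[
 Z_{n,m}(U)=\int\exp\Big\{\sum_{\ell=1}^mU(w_\ell\cdot u)\Big\}\,\mu_n(\dd u),
\]
and let $P_U(\alpha)$ be the variational value in \eqref{eq:functional}.

\begin{theorem}[Limiting pressure]\label{main:pressure}
If $U$ is bounded and Borel and $m_n/n\to\alpha\in[0,\infty)$, then
\[
 \lim_{n\to\infty}\frac1n\E\log Z_{n,m_n}(U)=P_U(\alpha).
\]
The limit is the same when the number of rows is an independent Poisson
variable of mean $\alpha n$. In particular,
$\Phi_{n,m_n}(\beta)\to P_*(\alpha,\beta)$.
\end{theorem}

For $U=-\beta\ind_{(0,\infty)}$ this is \cite[Theorem 1.2]{Xie}. For
continuous $U$, a version of the formula appears in \cite{OpenAI}. Our
contribution is the proof. Its tools are Gaussian integration by parts, the
inequalities of Jensen and Minkowski, and the bounded-differences
inequality. The numerical results of \cite{Xie}, including the certificate
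for $\alpha_\star<7$, are separate from these two theorems and are not
revisited.

\subsection{Related work}
\emph{Geometry of ReLU layers.}
The description of injectivity by active rows is due to Puthawala et
al.~\cite{Puthawala}. Maillard et al.~\cite{Maillard} recast the Gaussian
problem as a spherical perceptron and predicted the threshold. Our proof of
the count criterion and the concluding convexity argument follow
\cite{Xie}. That paper reaches zero temperature through least singular value
bounds for exponentially many submatrices, and treats small densities
separately. Proposition~\ref{geo:bridge} replaces both steps.

\emph{The perceptron formula.}
The formula was predicted by Gy\"orgyi and Reimann~\cite{GR}. The closest
proofs are those of OpenAI~\cite{OpenAI} and Xie~\cite{Xie}. Both perturb
the model to obtain the Ghirlanda--Guerra identities, pass to infinite
overlap arrays, and apply the Dovbysh--Sudakov representation, Panchenko's
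ultrametricity theorem~\cite{Panchenko}, synchronization and Ruelle
cascades. Here Proposition~\ref{ex:overlap}, whose proof takes a page, does
the work of that whole chain. Chen and Mourrat~\cite{CM} develop a
Hamilton--Jacobi approach to perceptrons. Their Section~1.2 reports two
further derivations of spherical perceptron formulas, which we know only
from that account.

\emph{Cavity and interpolation methods.}
The calculus of Appendix~\ref{sec:nested} is that of Guerra~\cite{Guerra}
and Talagrand~\cite{Talagrand}. Extracting concentration from an extremum in
the field parameters is Mourrat's idea~\cite{Mourrat}. In \cite{OpenAI} it is
combined with the addition of rows and an order property of the row term
(Lemma~\ref{ne:order} below), and our upper bound keeps this plan. Our lower
bound telescopes as in Aizenman, Sims and Starr~\cite{ASS}. It borrows from
\cite{Xie} the observation that the entropy term is the cost of restricting
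to a random subspace. We implement the restriction by a row with a bounded
potential, which removes the need for densities at zero and for an overlap
cap. The fractional moments that appear below were studied for spin glasses
in \cite{TalagrandLD}.

\emph{Overlap concentration without ultrametricity.}
For Gaussian Hamiltonians, Aronow and Lopatto~\cite{AL} and, adapting their
method, Boursier and Mourrat~\cite{BM} control overlaps directly in finite
volume; see also \cite{Interp}. As in \cite{BM}, we follow a single branch of
the hierarchy and condition on its initial segments. Their estimate uses the
Brascamp--Lieb inequality and the log-concavity of the disorder given a
sampled configuration. Our energy is nonlinear in the disorder, and
Proposition~\ref{ex:overlap} makes no use of the law of the rows. Its
covariance bound is an analogue of the basic estimate of stochastic
localization~\cite{Eldan,EM}.

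\subsection{Organization and notation}
Section~\ref{sec:variational} states the formula,
Section~\ref{sec:strategy} outlines the argument, and
Section~\ref{sec:trial} evaluates the one trial that we need. The remaining
proofs are in the appendices: geometry in Appendix~\ref{sec:geometry},
Gaussian calculus in Appendix~\ref{sec:nested}, the central estimate in
Appendix~\ref{sec:exchange}, the two pressure bounds in
Appendices~\ref{sec:lower} and~\ref{sec:upper}, and the main theorems in
Appendix~\ref{sec:completion}.

The letter $G$ denotes a standard normal variable. A potential is
\emph{smooth} if it is $C^2$ and $U,U',U''$ are bounded. We use the
bounded-differences inequality~\cite{McDiarmid} in the following form. If
$Y$ is a function of $m$ independent variables and changes by at most $c$
when one of them is altered, then
\begin{equation}\label{eq:bd}
 \log\E e^{tY}\leq t\,\E Y+t^2c^2m/8\qquad(t\in\R).
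\end{equation}

\section{The variational formula}\label{sec:variational}

A \emph{profile} consists of an integer $k\geq0$, levels
$0\leq q_0\leq\cdots\leq q_k<1$ and masses $0<x_1<\cdots<x_k<1$. Set $x_0=0$
and $x_{k+1}=q_{k+1}=1$, and for $0\leq i\leq k$ let
\[
 \pi_i=x_{i+1}-x_i,\qquad
 \lambda_i=\sum_{j=i+1}^{k+1}x_j(q_j-q_{j-1}).
\]
Starting with $f_{k+1}=U$, define
\begin{equation}\label{eq:recursion}
 f_{i-1}(h)=\frac1{x_i}\log\E\exp\{x_if_i(h+\sqrt{q_i-q_{i-1}}\,G)\},
 \qquad i=k+1,\ldots,1.
\end{equation}
We leave the masses out of the notation. The row term, the entropy term and
the variational value are
\begin{align}
 \cJ_U(q)&=\E f_0(\sqrt{q_0}\,G),\nonumber\\
 \cE(q)&=\frac12\log\lambda_k+\frac{q_0}{2\lambda_0}
   +\sum_{i=1}^k\frac1{2x_i}\log\frac{\lambda_{i-1}}{\lambda_i},\nonumber\\
 P_U(\alpha)&=\inf_{k,q,x}\{\cE(q)+\alpha\cJ_U(q)\}.\label{eq:functional}
\end{align}
Finally, $P_*(\alpha,\beta)=P_U(\alpha)$ for $U=-\beta\ind_{(0,\infty)}$.

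If $q_i=q_{i-1}$, deleting the pair $(q_i,x_i)$ changes neither term. So the
infimum equals the one in \cite{Xie}, where the levels increase strictly.
Conversely, by repeating levels we can make the \emph{mesh}
\[
 \tau=\max_{1\leq i\leq k}\pi_i
\]
as small as we like without changing $\cE$ or $\cJ_U$.

The infimum may also be restricted to $k\geq1$ and $q_0=0$. Indeed, prefix a
profile with the level $0$ and a mass $\theta\in(0,x_1)$. The row term becomes
$\theta^{-1}\log\E e^{\theta f_0(\sqrt{q_0}G)}$, and $q_0/(2\lambda_0)$ is
replaced by $(2\theta)^{-1}\log(1+\theta q_0/\lambda_0)$. Both return to
their original values as $\theta\downarrow0$.

We will need the Crisanti--Sommers form of the entropy~\cite{CS}. The
function
\begin{equation}\label{eq:L}
 L(s)=1-\sum_{j=0}^k\pi_j\max\{s,q_j\}\leq1-s
\end{equation}
is constant on $[0,q_0]$, has slope $-x_i$ on $[q_{i-1},q_i]$, and equals
$1-s$ on $[q_k,1]$. Thus $L(q_i)=\lambda_i$, and integration over these
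intervals gives
\begin{equation}\label{eq:CS}
 \cE(q)=\frac12\int_0^1\Big(\frac1{L(s)}-\frac1{1-s}\Big)\dd s\geq0.
\end{equation}
Since $|\cJ_U|\leq\norm U_\infty$, the function $P_U$ is finite and
$\norm U_\infty$-Lipschitz.

\section{Proof of the threshold: main ideas}\label{sec:strategy}

\subsection{The value of one row}
Add a field $\sum_{i\leq k}b_i\,g_i\cdot u$ to the exponent, with independent
Gaussian vectors $g_i$. Integrate out $g_k,\ldots,g_1$ with masses
$x_k,\ldots,x_1$ as in \eqref{eq:recursion}, taking the rows together with
$g_1$. This defines a pressure $F(b)$ and a tilted law of all the variables.
Let $\bar u_j$ be the mean of $u$ given the first $j$ levels, and let $r_j$
be the mean of $\norm{\bar u_j}^2$. By interpolation, a row with potential
$U$ is worth about $\cJ_U(r)$, provided that two samples which share the
first $j$ levels have overlap close to $r_j$.

This condition holds when $b$ maximizes $F$ minus a suitable quadratic. The
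martingale $(\bar u_j)$ stays in the unit ball, so most of its increments are
small. Up to one increment, the second derivative test makes
$\norm{\bar u_j}^2$ nearly constant. Up to the same increment, positivity of
Fisher information makes the conditional covariance of $u$ small in operator
norm. The resulting error per row is $O(\sqrt\tau)$ in every dimension.

\subsection{The two pressure bounds}
For the lower bound, a row with a sharply peaked potential $V$ nearly
confines $u$ to a hyperplane, and $-\cJ_V(r)$ is essentially at least the
entropy term. To enlarge the system, we add dimensions together with rows of
type $V$, at almost no loss. We then exchange those rows for rows of type
$U$. The gain per dimension is about $\alpha\cJ_U(r)-\cJ_V(r)$, which is at
least $P_U(\alpha)$ up to a small error.

For the upper bound, we build the quadratic from a trial $q$. The first
derivative test then gives $\cJ_U(r)\leq\cJ_U(q)+O(\tau)$. We delete the rows
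one at a time. What remains is a sphere in a linear field, which contributes
at most $n\cE(q)+o(n)$.

\subsection{From the pressure to the minimum}
By rotation invariance and concentration, requiring $u_1\geq s$ raises the
minimum of $H_W$ by only $O(sn)$. Translating the first coordinate of every
row by $-s$ gives the inactive rows a margin $s^2$ on that cap, and moves the
law of each row by $O(s)$. The margin yields a set of near-minimizers of
volume $e^{-O_s(n)}$, which the pressure detects at large $\beta$.

\section{An explicit trial}\label{sec:trial}

One profile suffices to show that the limiting energy reaches one.

\begin{proposition}\label{trial:bound}
For every $\alpha\geq0$,
\[
 \liminf_{\beta\to\infty}\frac{-P_*(\alpha,\beta)}\beta
 \geq\frac{\alpha\,\Prob\{G\geq1\}-1}2.
\]
\end{proposition}
\begin{proof}
For $\beta>1$ take $k=0$ and $q_0=1-1/\beta$. Then $\cE(q)\leq\beta/2$ and
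$f_0\leq0$. For $h\geq1$,
\[
 f_0(h)\leq\log\big(e^{-\beta}+\Prob\{G\leq-\sqrt\beta\}\big)\leq\log2-\beta/2.
\]
Hence
$P_*(\alpha,\beta)\leq\beta/2+\alpha(\log2-\beta/2)\Prob\{\sqrt{q_0}G\geq1\}$.
\end{proof}

\appendix

\section{Geometry and the zero-temperature limit}\label{sec:geometry}

\begin{lemma}\label{geo:criterion}
Almost surely, $f_W$ is injective if and only if $\min H_W\geq n$.
\end{lemma}
\begin{proof}
Almost surely, any $n$ or fewer rows are linearly independent. Suppose that
$\min H_W\geq n$ and $f_W(y)=f_W(z)$ with $y\neq0$. The rows active at $y$
are orthogonal to $y-z$ and span $\R^n$, so $y=z$.

Suppose instead that $H_W(u)<n$. Fewer than $n$ rows are orthogonal to $u$,
so some $v$ has inner product $-1$ with all of them. For small $t>0$, the
point $u+tv$ has the same active rows as $u$ and lies on no row hyperplane.
Near that point, $f_W$ is linear of rank less than $n$.
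\end{proof}

\begin{proposition}\label{geo:bridge}
There is an absolute constant $C$ such that, for $0<s\leq1/2$,
$n\geq n_0(s)$, and all $m$ and $\beta$,
\[
 0\leq-\frac{\Phi_{n,m}(\beta)}\beta-\frac{\E\min H_W}n
 \leq C\Big(1+\frac mn\Big)s+\frac{\log(3/s^3)}\beta.
\]
\end{proposition}
\begin{proof}
The left inequality is immediate. For the right one, define
\[
 Y(W)=\min_{u\in S^{n-1},\,u_1\geq s}H_W(u),\qquad
 M(W)=\min_{u\in S^{n-1}}\#\{\ell:w_\ell\cdot u>-s^2\}.
\]
Altering one row changes each of them by at most one.

Since $n^{-1}\log\mu_n\{u_1\geq s\}\to\frac12\log(1-s^2)>-s^2$, the cap has
measure at least $e^{-s^2n}$ for large $n$. A uniformly random rotation
preserves the law of $W$ and sends a given minimizer of $H_W$ into the cap
with at least this probability. By \eqref{eq:bd} and Jensen's inequality,
\[
 e^{-s\E Y+s^2m/8}\geq\E e^{-sY}\geq e^{-s^2n}\,\E e^{-s\min H_W}
 \geq e^{-s^2n-s\E\min H_W}.
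\]
Thus $\E Y\leq\E\min H_W+s(n+m)$.

Obtain $\widehat W$ by subtracting $s$ from the first column of $W$. If
$u_1\geq s$ and $w_\ell\cdot u\leq0$, then $\widehat w_\ell\cdot u\leq-s^2$.
Hence $M(\widehat W)\leq Y(W)$. The laws of $w_\ell$ and $\widehat w_\ell$
are within $s$ in total variation. Coupling them row by row gives
\[
 \E M(W)\leq\E M(\widehat W)+sm\leq\E\min H_W+s(n+2m).
\]

Let $u$ attain $M(W)$ and let $\norm{z-u}\leq s^3$. At most
$s^2\norm W_{\rm op}^2$ coordinates of $W(z-u)$ exceed $s^2$, so
$H_W(z)\leq M(W)+s^2\norm W_{\rm op}^2$. The sphere is covered by
$(3/s^3)^n$ caps of radius $s^3$, so these points $z$ have measure at least
$(s^3/3)^n$. Therefore
\[
 -\frac1\beta\log\int e^{-\beta H_W}\dd\mu_n
 \leq M(W)+s^2\norm W_{\rm op}^2+\frac n\beta\log(3/s^3).
\]
Take expectations and use the standard bound
$\E\norm W_{\rm op}^2\leq C(m+n)$.
\end{proof}

\section{Nested averages}\label{sec:nested}

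Fix $k\geq1$ and masses $x$. Let $\omega_1,\ldots,\omega_{k+1}$ be
independent \emph{levels}. Each consists of finitely many independent
standard Gaussian coordinates, and $\omega_{k+1}$ also contains an
independent uniform point $u$ of a sphere. For an \emph{exponent} $X(\omega)$
put
\[
 X_{k+1}=X,\qquad X_{i-1}=\frac1{x_i}\log\E_{\omega_i}e^{x_iX_i},\qquad
 \cR(X)=X_0.
\]
Under the \emph{tilted law}, $\omega_i$ has conditional density
$e^{x_i(X_i-X_{i-1})}$ given the earlier levels. Given the first $j$ levels,
the others then have density
\begin{equation}\label{ne:density}
 D_j=\exp\Big\{X-x_{j+1}X_j-\sum_{i=j+1}^k\pi_iX_i\Big\},\qquad0\leq j\leq k.
\end{equation}
Write $\av\cdot_j$ and $\Var_j$ for the tilted mean and variance given the
first $j$ levels, and omit the index when $j=0$. Write $\av\cdot^{(j)}$ for
the mean over two samples $\omega,\tilde\omega$ of the tilted law that share
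the first $j$ levels and are conditionally independent afterwards. Thus
$\av{Y(\omega)Y(\tilde\omega)}^{(j)}=\av{\av Y_j^2}$. Adjoining coordinates
on which $X$ does not depend affects none of these objects.

Whenever we differentiate in Gaussian coordinates, the exponent is $C^2$ in
them with bounded first and second derivatives. The $X_i$ inherit this
property, and every integrand grows at most exponentially. This justifies
differentiation under the integrals and integration by parts.

\begin{lemma}\label{ne:calculus}
\begin{enumerate}
\item[(a)] Let a dot denote differentiation in a parameter of $X$, or along
a fixed direction in the Gaussian coordinates of the first $j\leq k$ levels.
Then $\dot X_j=\av{\dot X}_j$. If $\ddot X=0$, then
$\ddot X_j\geq x_{j+1}\Var_j(\dot X)$.
\item[(b)] If $\gamma$ is a Gaussian coordinate of $\omega_i$, $l<i$, and
$Y$ and $\partial_\gamma Y$ are bounded, then
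\[
 \av{\gamma Y}_l=\Big\langle\partial_\gamma Y+Y\partial_\gamma X
   -\sum_{j=i}^k\pi_j\av Y_j\av{\partial_\gamma X}_j\Big\rangle_l.
\]
\item[(c)] A change of $X$ by at most $B$ in supremum norm changes $\cR(X)$
by at most $B$. It changes $\av Y^{(j)}$ by a factor of at most $e^{4B}$,
for every $Y(\omega,\tilde\omega)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i>j$, the recursion gives $\dot X_{i-1}=\av{\dot X_i}_{i-1}$ and
$\ddot X_{i-1}=\av{\ddot X_i}_{i-1}+x_i\Var_{i-1}(\dot X_i)$. Iterating, with
$x_i\geq x_{j+1}$ and the law of total variance, proves (a). By (a) and
\eqref{ne:density},
$\partial_\gamma\log D_l=\partial_\gamma X-\sum_{j=i}^k\pi_j\av{\partial_\gamma X}_j$,
so (b) is Gaussian integration by parts. In (c), each $X_i$ changes by at
most $B$, hence each $\log D_j$ by at most $2B$. The pair has density
$D_0(\omega)D_j(\tilde\omega)$ with respect to the untilted pair.
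\end{proof}

A \emph{field} is a finite sum $\xi=\sum_\gamma\gamma\,\phi_\gamma(u)$ over
Gaussian coordinates, with $\sum_\gamma\phi_\gamma(u)^2=1$ for every $u$. Its
\emph{kernel} $Q_j$ is the sum of $\phi_\gamma(u)\phi_\gamma(\tilde u)$ over
the coordinates in the first $j$ levels. Note that $|Q_j|\leq1$.

\begin{lemma}[Interpolation]\label{ne:interpolation}
Let $\xi_0,\xi_1$ be fields with kernels $Q^0,Q^1$, and suppose that $\xi_0$,
$\xi_1$ and $X$ use disjoint sets of Gaussian coordinates. Put
$\xi_t=\sqrt{1-t}\,\xi_0+\sqrt t\,\xi_1$. If $U$ is $C^2$ with $U',U''$
bounded, then for $0<t<1$
\[
 \frac{\dd}{\dd t}\cR(X+U(\xi_t))
 =-\frac12\sum_{j=1}^k\pi_j
   \big\langle(Q^1_j-Q^0_j)\,U'(\xi_t)U'(\tilde\xi_t)\big\rangle^{(j)}.
\]
Here $\tilde\xi_t=\xi_t(\tilde\omega)$, and the brackets belong to the
exponent $X+U(\xi_t)$.
\end{lemma}
\begin{proof}
The derivative is
$\frac12\av{U'(\xi_t)(\xi_1/\sqrt t-\xi_0/\sqrt{1-t})}$. For a coordinate
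$\gamma$ of $\xi_1$ at level $i$, Lemma~\ref{ne:calculus}(b) gives
\[
 \frac{\av{\gamma\phi_\gamma U'}}{\sqrt t}
 =\av{\phi_\gamma^2(U''+U'^2)}
  -\sum_{j=i}^k\pi_j\big\langle\av{\phi_\gamma U'}_j^2\big\rangle.
\]
Sum over $\gamma$, and subtract the corresponding sum for $\xi_0$. The terms
$\av{U''+U'^2}$ cancel.
\end{proof}

Call $r$ a \emph{path} if $0=r_0\leq r_1\leq\cdots\leq r_{k+1}=1$. The
recursion \eqref{eq:recursion} defines $\cJ_U(r)$ for every path. With a new
coordinate $z_i$ at each level, the field
$\zeta_r=\sum_{i=1}^{k+1}\sqrt{r_i-r_{i-1}}\,z_i$ has kernel $r_j$. If $X$
does not involve the $z_i$, every step of the recursion factorizes, so
\begin{equation}\label{ne:additive}
 \cR(X+U(\zeta_r))=\cR(X)+\cJ_U(r).
\end{equation}
Define
\[
 c_i(r)=1-\sum_{j=i}^k\pi_jr_j\in[0,1],\qquad1\leq i\leq k.
\]

\begin{lemma}[Order property]\label{ne:order}
Let $U$ be smooth and $\kappa\geq0$. If two paths satisfy
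$c_i(r)\leq c_i(q)+\kappa$ for all $i$, then
$\cJ_U(r)\leq\cJ_U(q)+\kappa\norm{U'}_\infty^2/2$.
\end{lemma}
\begin{proof}
Interpolate from $\zeta_q$ to $\zeta_r$ with $X=0$. Put $M_0=0$ and
$M_j=\av{\av{U'(\xi_t)}_j^2}$ for $j\geq1$. By Jensen's inequality,
$M_0\leq M_1\leq\cdots\leq M_k\leq\norm{U'}_\infty^2$. The derivative is
\[
 -\frac12\sum_{j=1}^k\pi_j(r_j-q_j)M_j
 =\frac12\sum_{i=1}^k(M_i-M_{i-1})\big(c_i(r)-c_i(q)\big)
 \leq\frac\kappa2M_k.\qedhere
\]
\end{proof}

\section{Overlap concentration and the exchange of rows}\label{sec:exchange}

A \emph{system} $\cS=(n;U_1,\ldots,U_m)$ is a dimension together with a list
of smooth potentials. Place the rows $w_\ell$ in $\omega_1$, a standard
Gaussian vector $g_i\in\R^n$ in $\omega_i$ for $1\leq i\leq k$, and
$u\sim\mu_n$ in $\omega_{k+1}$. For $b\in\R^k$ set
\[
 X=\sum_{\ell=1}^mU_\ell(w_\ell\cdot u)+\sum_{i=1}^kb_i\,g_i\cdot u,
 \qquad F_\cS(b)=\cR(X).
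\]
If all the potentials equal $U$, then
$F_\cS(0)=x_1^{-1}\log\E Z_{n,m}(U)^{x_1}$. Jensen's inequality and
\eqref{eq:bd} give
\begin{equation}\label{ex:zero}
 0\leq F_\cS(0)-\E\log Z_{n,m}(U)\leq x_1m\norm U_\infty^2/2.
\end{equation}

Let $\bar u_j=\av u_j$, a martingale that ends at $\bar u_{k+1}=u$. The
\emph{overlap path} of $(\cS,b)$ is given by $r_0=0$ and
$r_j=\av{\norm{\bar u_j}^2}$ for $j\geq1$. Applying
Lemma~\ref{ne:calculus}(b) to each coordinate of $g_i$ yields
\begin{equation}\label{ex:response}
 \av{g_i\cdot u}_l=b_i\Big(1-\sum_{j=i}^k\pi_j\av{\norm{\bar u_j}^2}_l\Big),
 \qquad0\leq l<i\leq k.
\end{equation}
In particular, $\partial_{b_i}F_\cS=b_ic_i(r)$.

Put $\pi_*=\min_{0\leq i\leq k}\pi_i\leq x_1$ and
$\eta=9/(\pi_*^2\sqrt\tau)$. These numbers depend only on the masses. Given
$a\in[0,2]^k$, define the penalized pressure
\begin{equation}\label{ex:penalized}
 \Gamma(\cS)=\sup_{b\in\R^k}
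 \Big\{F_\cS(b)-\sum_{i=1}^k\Big(\frac{a_i}2b_i^2-\eta b_i\Big)\Big\}.
\end{equation}
Since $F_\cS$ is even in each $b_i$, a maximizer has $b_i\geq0$. The first
derivative test gives
\begin{equation}\label{ex:first}
 b_i\big(a_i-c_i(r)\big)=\eta,\qquad\text{so that}\qquad
 c_i(r)<a_i\quad\text{and}\quad b_i\geq\eta/2.
\end{equation}

\begin{proposition}[Overlap concentration]\label{ex:overlap}
At any maximizer in \eqref{ex:penalized},
\[
 \sum_{j=1}^k\pi_j\big\langle|u\cdot\tilde u-r_j|\big\rangle^{(j)}\leq5\sqrt\tau.
\]
\end{proposition}
\begin{proof}
For $1\leq j\leq k$ let
\[
 \Delta_j=\av{\norm{\bar u_{j+1}-\bar u_j}^2}_j
 =\av{\norm{\bar u_{j+1}}^2}_j-\norm{\bar u_j}^2.
\]
Then $\Delta_j\geq0$ and $\av{\Delta_j}=r_{j+1}-r_j$, so
$\sum_j\av{\Delta_j}\leq1$.

\emph{The length of the conditional mean.}
Lemma~\ref{ne:calculus}(a) and the second derivative test give
\[
 x_1\Var(g_i\cdot u)\leq\partial_{b_i}^2F_\cS\leq a_i\leq2.
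\]
By \eqref{ex:first}, the variable $T_i=g_i\cdot u/b_i$ has standard
deviation at most $3/(\pi_*\eta)$. Put $T_{k+1}=1$. For $j<k$, subtracting
two instances of \eqref{ex:response} shows that
\[
 \norm{\bar u_j}^2+\Delta_j=\av{\norm{\bar u_{j+1}}^2}_j
 =\frac{\av{T_{j+2}-T_{j+1}}_j}{\pi_{j+1}}.
\]
So the left side has standard deviation at most $6/(\pi_*^2\eta)$. For $j=k$
it is identically one. As $\Delta_j\geq0$, in both cases
\begin{equation}\label{ex:length}
 \big\langle\big|\norm{\bar u_j}^2-r_j\big|\big\rangle
 \leq2\av{\Delta_j}+\frac6{\pi_*^2\eta}.
\end{equation}

\emph{The conditional covariance.}
Let $\theta$ be a unit vector, and suppose first that $i=j+1\leq k$. Given
the first $j$ levels, $g_i$ has Lebesgue density proportional to $e^{-A}$,
where $A=\norm{g_i}^2/2-x_iX_i$. Let $\partial_\theta$ denote the derivative
in $g_i$ along $\theta$. Integration by parts and
Lemma~\ref{ne:calculus}(a) give
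\[
 0\leq\av{(\partial_\theta A)^2}_j=\av{\partial_\theta^2A}_j
 \leq1-x_ix_{i+1}b_i^2\,\av{\Var_i(\theta\cdot u)}_j.
\]
Hence $\av{\Var_{j+1}(\theta\cdot u)}_j\leq4/(\pi_*\eta)^2$. This also holds
for $j=k$, where the left side is zero. By the law of total variance,
\begin{equation}\label{ex:covariance}
 \Var_j(\theta\cdot u)\leq\Delta_j+\frac4{(\pi_*\eta)^2}
 \qquad\text{for all }\norm\theta\leq1.
\end{equation}

\emph{The overlap.}
Write
\[
 u\cdot\tilde u-\norm{\bar u_j}^2
 =(u-\bar u_j)\cdot\tilde u+(\tilde u-\bar u_j)\cdot\bar u_j.
\]
The two terms are orthogonal under $\av\cdot^{(j)}$. Their conditional second
moments are bounded by \eqref{ex:covariance}, with $\theta=\tilde u$ and
$\theta=\bar u_j$ respectively. So the mean absolute value of their sum is at
most $\sqrt{2\av{\Delta_j}}+3/(\pi_*\eta)$. Adding \eqref{ex:length} gives
\[
 \big\langle|u\cdot\tilde u-r_j|\big\rangle^{(j)}
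 \leq4\sqrt{\av{\Delta_j}}+\frac9{\pi_*^2\eta}
 =4\sqrt{\av{\Delta_j}}+\sqrt\tau.
\]
Finally, by Cauchy--Schwarz,
$\sum_{j=1}^k\pi_j\sqrt{\av{\Delta_j}}\leq(\sum_{j=1}^k\pi_j^2)^{1/2}\leq\sqrt\tau$.
\end{proof}

\begin{proposition}[Exchange of rows]\label{ex:exchange}
Let $b$ be a maximizer for $\Gamma(\cS)$, with overlap path $r$. Form $\cS'$
from $\cS$ by deleting rows with potentials $V_1,\ldots,V_d$ and adding rows
with smooth potentials $U_1,\ldots,U_p$, where $d,p\geq0$. Then
\[
 \Gamma(\cS')\geq\Gamma(\cS)+\sum_{\ell=1}^p\cJ_{U_\ell}(r)
   -\sum_{\ell=1}^d\cJ_{V_\ell}(r)-C\sqrt\tau,
\]
where $C$ depends only on the list of exchanged potentials.
\end{proposition}
\begin{proof}
Keep $b$ and $r$ fixed, and delete or add the rows one at a time. Consider
one such row $w$, with potential $U$, and let $X$ be the current exponent
without it. Interpolate from $\xi_0=\zeta_r$ to $\xi_1=w\cdot u$, whose
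kernel is $u\cdot\tilde u$ at all levels $j\geq1$. Let $B$ be twice the sum
of the supremum norms of the exchanged potentials. The exponent
$X+U(\xi_t)$ stays within $B$ of the exponent of $\cS$.
Lemma~\ref{ne:calculus}(c) therefore transfers Proposition~\ref{ex:overlap}
to it, at the cost of a factor $e^{4B}$. By
Lemma~\ref{ne:interpolation} and \eqref{ne:additive},
\[
 \big|\cR(X+U(w\cdot u))-\cR(X)-\cJ_U(r)\big|
 \leq\tfrac52e^{4B}\norm{U'}_\infty^2\sqrt\tau.
\]
Sum these estimates, and note that
$\Gamma(\cS')-\Gamma(\cS)\geq F_{\cS'}(b)-F_\cS(b)$.
\end{proof}

\section{The pressure lower bound}\label{sec:lower}

\begin{theorem}\label{lo:pressure}
If $U$ is smooth and $\alpha\geq0$ is rational, then
\[
 \liminf_{n\to\infty}\frac1n\E\log Z_{n,\lfloor\alpha n\rfloor}(U)\geq P_U(\alpha).
\]
\end{theorem}

Fix $\eps\in(0,1)$, take any masses with $x_1=\eps$, and define
\[
 V_0(h)=-\frac12\log\eps-\frac{h^2}{2\eps},\qquad
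 V=\log(e^{V_0}+\delta),\qquad\delta=(\eps^2/2)^{1/\eps}.
\]
The potential $V$ is smooth and depends only on $\eps$.

\subsection{The entropy as the value of a row}

\begin{lemma}\label{lo:entropy}
For a path $r$, let $q_i=r_i/(1+\eps)$ for $0\leq i\leq k$. Then
$-\cJ_V(r)\geq\cE(q)-\eps$.
\end{lemma}
\begin{proof}
For $x,v>0$ and $t\geq0$,
\[
 \frac1x\log\E\exp\Big\{-\frac{x(h+\sqrt t\,G)^2}{2v}\Big\}
 =-\frac1{2x}\log\frac{v+xt}v-\frac{h^2}{2(v+xt)}.
\]
In the recursion for $\cJ_{V_0}(r)$, the parameter $v$ starts at $\eps$. It
then takes the values $\eps+\sum_{j>i}x_j(r_j-r_{j-1})=(1+\eps)\lambda_i$
for $i=k,\ldots,0$, where the $\lambda_i$ belong to $q$. Summing the
constant terms gives
\[
 -\cJ_{V_0}(r)=\cE(q)+\tfrac12\log(1+\eps)\geq\cE(q).
\]

Let $f_i$ and $f_i^0$ be the recursions along $r$ for $V$ and $V_0$. The
inequality $e^{x_if_i}\leq e^{x_if^0_i}+\delta^{x_i}$ holds for $i=k+1$. If
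it holds for $i$, averaging gives
$e^{x_if_{i-1}}\leq e^{x_if^0_{i-1}}+\delta^{x_i}$. When $i\geq2$,
subadditivity of $y\mapsto y^{x_{i-1}/x_i}$ then gives it for $i-1$. The last
averaging step reads
\[
 e^{\eps\cJ_V(r)}\leq e^{\eps\cJ_{V_0}(r)}+\eps^2/2.
\]
By Jensen's inequality, $\eps\cJ_{V_0}(r)\geq\eps\,\E V_0(G)\geq-1/2$. So the
right side is at most $(1+\eps^2)e^{\eps\cJ_{V_0}(r)}$, and
$\cJ_V(r)\leq\cJ_{V_0}(r)+\eps$.
\end{proof}

\subsection{Adding a dimension}

\begin{lemma}\label{lo:dimension}
Let $\cS=(n;U_1,\ldots,U_m)$ and $\cS^+=(n+1;U_1,\ldots,U_m,V)$. If
$\sum_\ell\norm{U_\ell'}_\infty^2+\norm b^2\leq Kn$ and
$n\geq n_0(\eps,K)$, then
\[
 F_{\cS^+}(b)\geq F_\cS(b)-(K+1)\eps.
\]
\end{lemma}
\begin{proof}
Let $w$ be the last row of $\cS^+$, and let $F^w$ be the nested average with
$w$ held fixed. Jensen's inequality at the first level gives
$F_{\cS^+}(b)\geq\E F^w$. By rotation invariance, we may compute $F^w$ with
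$w$ along the last axis.

Write $u=(\sqrt{1-s^2}\,v,s)$, where $v\sim\mu_n$ is independent of $s$.
Split the other Gaussian vectors as $(w_\ell,\gamma_\ell)$ and
$(g_i,\gamma'_i)$ in $\R^n\times\R$. The exponent is $V(\norm ws)+X^s$, with
\[
 X^s=\sum_\ell U_\ell\big(\sqrt{1-s^2}\,w_\ell\cdot v+s\gamma_\ell\big)
     +\sum_ib_i\big(\sqrt{1-s^2}\,g_i\cdot v+s\gamma'_i\big).
\]
With $s$ held fixed, $\cR(X^s)$ is even in $s$, and $\cR(X^0)=F_\cS(b)$.
Apply Lemma~\ref{ne:interpolation} on $0\leq t\leq s^2$ to one summand at a
time. Since kernels are bounded by one,
\[
 \cR(X^s)\geq F_\cS(b)-Kns^2.
\]

The number $e^{\cR(X)}$ arises from $e^X$ by taking the $L^{x_i}$ means in
$\omega_i$ successively. For $0<x\leq1$ and $Y_s\geq0$, Minkowski's integral
inequality reads $\norm{\E_sY_s}_{L^x}\geq\E_s\norm{Y_s}_{L^x}$. Using it at
each level, and then $V\geq V_0$, we obtain
\begin{align*}
 F^w&\geq\log\E_s\exp\{V(\norm ws)+\cR(X^s)\}\\
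 &\geq F_\cS(b)-\frac12\log\eps
  +\log\E_s\exp\Big\{-\Big(\frac{\norm w^2}{2\eps}+Kn\Big)s^2\Big\}.
\end{align*}
The last term is convex in $\norm w^2$, so its mean is at least its value at
$\norm w^2=n+1$. Since $\sqrt n\,s$ converges in law to $G$, the last two
terms at this value converge to
\[
 -\tfrac12\log\eps-\tfrac12\log(1+\eps^{-1}+2K)
 =-\tfrac12\log\big(1+(2K+1)\eps\big)>-(K+1)\eps.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{lo:pressure}]
Take $a_i=2$ for all $i$. Since $\partial_{b_i}F_\cS=b_ic_i(r)$ with
$0\leq c_i\leq1$, every system satisfies
$F_\cS(b)\leq F_\cS(0)+\norm b^2/2$. So the supremum in
\eqref{ex:penalized} is attained, and
\begin{equation}\label{lo:cost}
 \Gamma(\cS)\leq F_\cS(0)+k\eta^2/2.
\end{equation}
By \eqref{ex:first}, maximizers have $0\leq b_i\leq\eta$.

Write $\alpha=p/d$ with integers $p\geq0$ and $d\geq1$, and put
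$K=\alpha\norm{U'}_\infty^2+1$. Let $\cS_n$ have dimension $n$ and
$\lfloor\alpha n\rfloor$ rows of type $U$. Let $\cT_n$ have dimension $n+d$,
the same number of rows of type $U$, and $d$ rows of type $V$. For large $n$
we have $d\norm{V'}_\infty^2+k\eta^2\leq n$. Then $d$ applications of
Lemma~\ref{lo:dimension}, at a maximizer for $\cS_n$, give
\[
 \Gamma(\cT_n)\geq\Gamma(\cS_n)-d(K+1)\eps.
\]
Exchanging the $d$ rows of type $V$ for $p$ rows of type $U$ turns $\cT_n$
into $\cS_{n+d}$. By Proposition~\ref{ex:exchange}, there is a path $r$ with
\[
 \Gamma(\cS_{n+d})\geq\Gamma(\cT_n)
   +d\big(\alpha\cJ_U(r)-\cJ_V(r)\big)-C\sqrt\tau,
 \qquad C=C(U,\eps,p,d).
\]
The profile $q$ of Lemma~\ref{lo:entropy} satisfies
$c_i(q)\leq c_i(r)+\eps$. That lemma and Lemma~\ref{ne:order} give
\[
 \alpha\cJ_U(r)-\cJ_V(r)\geq\alpha\cJ_U(q)+\cE(q)-K\eps\geq P_U(\alpha)-K\eps.
\]
Combine the three displays and telescope in each residue class modulo $d$.
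With \eqref{lo:cost} and \eqref{ex:zero}, this yields
\[
 \liminf_{n\to\infty}\frac1n\E\log Z_{n,\lfloor\alpha n\rfloor}(U)
 \geq P_U(\alpha)-\big(2K+1+\alpha\norm U_\infty^2\big)\eps-C\sqrt\tau.
\]
Let $\tau\downarrow0$ with $x_1=\eps$ fixed, and then let $\eps\downarrow0$.
\end{proof}

\section{The pressure upper bound}\label{sec:upper}

\begin{theorem}\label{up:pressure}
If $U$ is smooth and $m_n/n\to\alpha$, then
\[
 \limsup_{n\to\infty}\frac1n\E\log Z_{n,m_n}(U)\leq P_U(\alpha).
\]
\end{theorem}

Fix a profile $(q,x)$ with $k\geq1$ and $q_0=0$, and use its masses in the
nested average.

\subsection{The system without rows}

\begin{lemma}\label{up:sphere}
Let $N=n-3\geq1$. The system $\cS$ of dimension $n$ with no rows satisfies
\[
 F_\cS(b)\leq N\cE(q)+\frac12\log n
   +\frac12\sum_{i=1}^k\Big(c_i(q)+\frac3N\Big)b_i^2\qquad(b\in\R^k).
\]
\end{lemma}
\begin{proof}
With $L$ as in \eqref{eq:L}, define
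\[
 I(s)=\frac N2\int_0^s\frac{\dd t}{L(t)},\qquad
 \Psi(y)=\max_{\norm z<1}\{y\cdot z-I(\norm z^2)\}\quad(y\in\R^n).
\]
The integrand in \eqref{eq:CS} is nonnegative, so
$\frac N2\log(1-s)\leq N\cE(q)-I(s)$. A coordinate of $u\sim\mu_n$ has
density at most $\frac12\sqrt n\,(1-t^2)^{N/2}$ on $[-1,1]$. Therefore
\begin{equation}\label{up:terminal}
 \log\int e^{y\cdot u}\,\mu_n(\dd u)\leq N\cE(q)+\tfrac12\log n+\Psi(y).
\end{equation}

Since $L\leq1$ is nonincreasing, $z\mapsto I(\norm z^2)$ is strongly convex.
It tends to infinity at the unit sphere. So the maximizer
$z=\nabla\Psi(y)$ is Lipschitz in $y$ and solves $z=yL(\norm z^2)/N$. As
$\Psi$ is radial and convex, $\rho=\norm z$ is a nondecreasing function of
$t=\norm y$. Thus $\rho/t=L(\rho^2)/N$ is nonincreasing, and
$\rho'\leq\rho/t$. Almost everywhere,
\[
 \Delta\Psi=\rho'+(n-1)\frac\rho t\leq\frac nNL(\rho^2)\leq L(\rho^2)+\frac3N.
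\]
In \eqref{eq:L}, bound the maximum below by $s$ for $j<i$ and by $q_j$ for
$j\geq i$. This gives $L(s)\leq c_i(q)-x_is$, and hence
\[
 \Delta\Psi+x_i\norm{\nabla\Psi}^2\leq\hat c_i:=c_i(q)+3/N.
\]
The function $\varphi=e^{x_i\Psi}$ therefore satisfies
$\Delta\varphi\leq x_i\hat c_i\varphi$ almost everywhere. Its gradient is
locally Lipschitz, and it and its first two derivatives grow at most
exponentially. So
$\frac{\dd}{\dd t}\E\varphi(y+\sqrt t\,g_i)=\frac12\E\Delta\varphi(y+\sqrt t\,g_i)$,
and Gronwall's inequality gives
\[
 \frac1{x_i}\log\E e^{x_i\Psi(y+b_ig_i)}\leq\Psi(y)+\frac{\hat c_i}2b_i^2.
\]
Start from \eqref{up:terminal}, apply this for $i=k,\ldots,1$, and use
$\Psi(0)=0$.
\end{proof}

\subsection{Deleting the rows}

\begin{proof}[Proof of Theorem~\ref{up:pressure}]
Take $a_i=c_i(q)+\tau$, and let $n$ be so large that $3/N\leq\tau/2$. Write
$\Gamma_m$ for the penalized pressure in dimension $n$ with $m$ rows of type
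$U$. These rows change $F$ by at most $m\norm U_\infty$. By
Lemma~\ref{up:sphere}, each $\Gamma_m$ is thus attained, and
\[
 \Gamma_0\leq n\cE(q)+\tfrac12\log n+k\eta^2/\tau.
\]
At a maximizer for $\Gamma_{m+1}$, the overlap path obeys
$c_i(r)\leq c_i(q)+\tau$ by \eqref{ex:first}. Delete one row.
Proposition~\ref{ex:exchange} and Lemma~\ref{ne:order} give
\[
 \Gamma_{m+1}-\Gamma_m\leq\cJ_U(r)+C\sqrt\tau\leq\cJ_U(q)+C'\sqrt\tau,
\]
where $C$ and $C'$ depend only on $U$. The choice $b=0$ and
\eqref{ex:zero} show that $\E\log Z_{n,m}(U)\leq\Gamma_m$. Summing over the
rows, we get
\[
 \limsup_{n\to\infty}\frac1n\E\log Z_{n,m_n}(U)
 \leq\cE(q)+\alpha\cJ_U(q)+\alpha C'\sqrt\tau.
\]
Send $\tau$ to zero by repeating levels, and take the infimum over profiles
as in Section~\ref{sec:variational}.
\end{proof}

\section{Bounded potentials and the injectivity threshold}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{main:pressure}]
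Theorems~\ref{lo:pressure} and~\ref{up:pressure} settle the case of smooth
$U$, rational $\alpha$ and $m_n=\lfloor\alpha n\rfloor$. Adding a row changes
$\log Z_{n,m}(U)$ by at most $\norm U_\infty$, and $P_U$ is continuous. The
limit therefore extends to all $\alpha$ and to all row counts $m_n$,
independent of the rows, with $\E|m_n/n-\alpha|\to0$. This covers the
deterministic and the Poisson cases.

Now let $U$ be Borel with $|U|\leq B$. Given $\kappa>0$, choose a smooth
$\widehat U$ with $|\widehat U|\leq B$ and
$\E|U(G)-\widehat U(G)|\leq\kappa$. Switching the potential of one row $w$
from $U$ to $\widehat U$ changes the log partition function by at most
$e^{2B}\int|U-\widehat U|(w\cdot u)\,\nu(\dd u)$, where $\nu$ is the Gibbs
measure of the other rows. Since $\nu$ is independent of $w$,
\[
 |\E\log Z_{n,m}(U)-\E\log Z_{n,m}(\widehat U)|\leq me^{2B}\kappa.
\]
For a profile with $q_0=0$, we have $\cJ_U(q)=\cR(U(\zeta_q))$. Along the
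segment from $\widehat U$ to $U$, this has derivative
$\av{(U-\widehat U)(\zeta_q)}$. The tilted density $D_0$ is at most
$e^{2B}$, and $\zeta_q$ is standard normal before tilting. Hence
$|P_U(\alpha)-P_{\widehat U}(\alpha)|\leq\alpha e^{2B}\kappa$. Let
$\kappa\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:threshold}]
Let $m_n/n\to\alpha$ and $h_n=n^{-1}\E\min H_W$. By
Theorem~\ref{main:pressure} and Proposition~\ref{geo:bridge},
\[
 \limsup_nh_n\leq\frac{-P_*(\alpha,\beta)}\beta
 \leq\liminf_nh_n+C(1+\alpha)s+\frac{\log(3/s^3)}\beta.
\]
Let $\beta\to\infty$ and then $s\downarrow0$. This shows both that
$e(\alpha)$ exists and that $h_n\to e(\alpha)$. By \eqref{eq:bd}, the
variance of $\min H_W$ is at most $m_n/4$. So $n^{-1}\min H_W\to e(\alpha)$
in $L^1$ and in probability.

The function $-P_*(\cdot,\beta)$ is a supremum of affine functions, so $e$
is convex. As $0\leq e(\alpha)\leq\alpha$, it is continuous on $[0,\infty)$
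with $e(0)=0$. It is unbounded by Proposition~\ref{trial:bound}, so
$e(\alpha_\star)=1$ for some $\alpha_\star\in(0,\infty)$. By convexity,
$e(\alpha)/\alpha$ is nondecreasing. Thus
$e(\alpha)\leq\alpha/\alpha_\star<1$ below $\alpha_\star$, and
$e(\alpha)\geq\alpha/\alpha_\star>1$ above it. In particular the root is
unique. The probability that $\min H_W\geq n$ tends to zero in the first
case and to one in the second. By Lemma~\ref{geo:criterion}, this
probability is $p_{m_n,n}$.
\end{proof}

\section{AI assistance}
This paper was written by the language model Claude. Its proofs have not
been refereed or machine-checked.

\end{document}
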